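# Loop bound on the local energy of Ising models with quenched randomness and chain bound on their correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the randomness of a single interaction, Okuyama and Ohzeki obtained lower bounds on the quenched local energy of an Ising model and, for Gaussian disorder, on the mean square of a correlation function. We prove bounds that use any number of interactions and leave all the others arbitrary. If the interactions along a path have densities, every absolute moment of the correlation between its ends is at least that of an isolated chain with symmetrically rearranged densities. This is optimal for symmetric unimodal disorder, and we also find the optimal constants for binary disorder. We deduce a stronger bound on the local energy of an interaction that lies in a loop. For symmetric unimodal disorder, it is exactly the local energy of the isolated loop, at every temperature and for every loop length.

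## 1. Introduction

The Griffiths inequalities allow one to estimate a ferromagnet by deleting interactions until a solvable model remains. In spin glasses this tool is only partly available. The first inequality has a counterpart for centered disorder [1,2], and the second has one on the Nishimori line [3,4]. Away from that line, quenched correlations need not be monotone in the strengths of the interactions [5].

A comparison with one isolated interaction nevertheless survives. Kitatani, Nishimori and Aoki [6] proved that the local energy of a symmetrically distributed interaction is lowest when all other interactions are absent. They noted that any improvement must use information on the lattice, and gave one for the total energy of a triangle of symmetric $\pm J$ bonds. Okuyama and Ohzeki [7] extended the single-interaction bound to asymmetric distributions. They also showed that $\mathbb E[\langle\sigma_A\rangle^2]\ge\mathbb E[\tanh^2\beta(J_A-\mathbb E J_A)]$ for a Gaussian interaction $J_A$, and asked what happens for other distributions.

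Later studies [8,9] treated products of two local energies, and Ref. [8] reported numerical evidence that its inequalities fail for three. For spin products built from several Gaussian interactions, Contucci and Unguendoli [10] obtained bounds on the mean square correlation that are informative only at low temperature.

In this study, we show that the comparison with an isolated system holds for whole chains and loops. We first bound all absolute moments of a correlation function by those of a chain, with optimal constants for symmetric unimodal and for binary distributions. The case of one interaction answers the question of Ref. [7]. We then use the chain bound to improve the local-energy inequality of Ref. [7].

In Sec. 2, we define the model and prove the chain bounds. Section 3 contains the loop bound on the local energy. In Sec. 4, we apply the results to Gaussian, $\pm J$ and random-field models, and Sec. 5 concludes.

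## 2. Lower bound on correlation functions

As in Refs. [6,7], the Hamiltonian is

$$H=-\sum_{B\subset V}J_B\sigma_B,\qquad \sigma_B=\prod_{i\in B}\sigma_i ,\tag{1}$$

where $V$ is finite and $B$ is nonempty. The $J_B$ are independent with distributions $P_B$, and may be non-random. We write $\langle\cdots\rangle$ for the thermal average at $0<\beta<\infty$, and $\mathbb E$ for the average over the randomness.

We fix distinct sets $B_1,\dots,B_n$, put $J_k=J_{B_k}$ and $P_k=P_{B_k}$, and define $A$ by

$$\sigma_A=\sigma_{B_1}\sigma_{B_2}\cdots\sigma_{B_n}.\tag{2}$$

For example, the $B_k$ may be the bonds of a path with endpoints $A=\{i,j\}$, or the single sites of $A$. Nothing is assumed about the remaining interactions.

The remaining interactions can shift any $\beta J_B$ by an arbitrary real constant. Indeed, an extra spin $\sigma_0$ with Boltzmann factor $e^{K\sigma_0\sigma_B+K'\sigma_0}$ contributes $2\cosh(K\sigma_B+K')\propto e^{x\sigma_B}$, where $\tanh x=\tanh K\tanh K'$.

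### 2.1 Distributions with a density

Suppose that each $P_k$ has a density. Its symmetric decreasing rearrangement $P_k^*$ is the even density, non-increasing on $[0,\infty)$, whose superlevel sets have the same lengths as those of $P_k$ [11]. Let $J_k^*$ be new independent variables with densities $P_k^*$, and put

$$\Theta=\prod_{k=1}^n\tanh(\beta|J_k^*|).\tag{3}$$

If $P_k$ is symmetric and unimodal about $J_{0,k}$, then $J_k^*$ is distributed as $J_k-J_{0,k}$.

We call a continuous function $\Phi$ on $[0,1]$ *admissible* if $\Phi(e^v)$ is non-decreasing and convex in $v\le0$. Every power $z^p$ with $p>0$ is admissible.

**Theorem 2.1.** *If $J_1,\dots,J_n$ have densities, then for every admissible $\Phi$,*

$$\mathbb E\big[\Phi(|\langle\sigma_A\rangle|)\big]\ge\mathbb E[\Phi(\Theta)].\tag{4}$$

*In particular, for every $p>0$,*

$$\mathbb E\big[|\langle\sigma_A\rangle|^p\big]\ge\prod_{k=1}^n\mathbb E\big[|\tanh\beta J_k^*|^p\big].\tag{5}$$

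For symmetric unimodal distributions, equality holds in an isolated open chain whose centers $J_{0,k}$ have been shifted to zero. The bound is therefore optimal. The correlation inequality of Ref. [7] is the Gaussian case with $n=1$ and $p=2$.

For $n=1$, we have $\langle\sigma_A\rangle=\tanh(\beta J_1+x)$ with $x$ independent of $J_1$, and Eq. (4) follows from the Hardy–Littlewood rearrangement inequality [11]. For $n\ge2$, the correlation function does not factorize, and we need a way to remove one factor of Eq. (2) at a time.

Let $O(\sigma)$ satisfy $|O|\le1$, and fix all interactions except $h=\beta J_B$. Then

$$\langle O\rangle=M(h)\equiv\frac{N(h)}{D(h)},\qquad \langle O\sigma_B\rangle=m(h)\equiv\frac{N'(h)}{D(h)},\tag{6}$$

where $N=ae^h+be^{-h}$ and $D=ce^h+de^{-h}>0$, with $|a|\le c$ and $|b|\le d$. The proof rests on two lemmas about these functions.

**Lemma 2.2.** *Let $s,r_+,r_->0$ and $g_-\le g_+$, and put $2\ell=g_+-g_-+r_++r_-$. If $M(g_\pm)\tanh r_\pm\ge s$ for both signs, then*

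$$m(g_++r_+)\tanh r_+\ge s\tanh\ell\quad\text{or}\quad -m(g_--r_-)\tanh r_-\ge s\tanh\ell .\tag{7}$$

**Proof.** A translation of $h$ preserves the form of $N$ and $D$, so we may take $g_\pm=\pm(\ell-r_\pm)$. For $g=\ell-r$, we have

$$\begin{aligned}\cosh g\;N'(\ell)&=\sinh\ell\;N(g)+\cosh r\;N'(0),\\ \cosh g\;D(\ell)&=\cosh\ell\;D(g)+\sinh r\;D'(0).\end{aligned}$$

These identities are linear in $N$ and $D$, and are checked on $\cosh h$ and $\sinh h$. With $\kappa=N'(0)-sD'(0)\tanh\ell$, they give

$$\cosh g\,\big[N'(\ell)\tanh r-sD(\ell)\tanh\ell\big]=\sinh\ell\,\big[N(g)\tanh r-sD(g)\big]+\kappa\sinh r .\tag{8}$$

If $\kappa\ge0$, taking $r=r_+$ yields the first alternative. The reflection $h\to-h$ reverses the sign of $\kappa$ and exchanges the alternatives, so the second one holds if $\kappa\le0$. $\square$

**Lemma 2.3.** *Let $S\subset\mathbb R$ have Lebesgue measure $|S|=2L\in(0,\infty)$, and put*

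$$\rho_S(h)=\min\{|S\cap(-\infty,h)|,\ |S\cap(h,\infty)|\}.$$

*Then, for every admissible $\Phi$,*

$$\int_S\Phi(|m(h)|)\,dh\ge\int_S\Phi\big(|M(h)|\tanh\rho_S(h)\big)\,dh .\tag{9}$$

**Proof.** If $ab\le0$, then $|m|\ge|M|$ and the claim is immediate. Otherwise, replacing $O$ by $-O$ if necessary, we may assume $a,b>0$. Then $0<M\le1$ and $m$ is increasing.

Put $\log^+z=\max\{\log z,0\}$. Integrating the second derivative of $\Phi(e^v)$ shows that $\Phi-\Phi(0)$ is a positive mixture of the functions $\Phi_s(z)=\log^+(z/s)$ with $0<s<1$. It therefore suffices to treat one $\Phi_s$.

For $0<y<2L$, let $\gamma(y)$ be the smallest $h$ with $|S\cap(-\infty,h]|=y$. The map $\gamma$ carries Lebesgue measure on $(0,2L)$ to that on $S$, and

$$\rho_S(\gamma(y))=\min\{y,2L-y\},\qquad \gamma(y')-\gamma(y)\ge y'-y\quad(y\le y').\tag{10}$$

For $I=[\alpha,\omega]\subset[0,2L]$, define

$$\begin{aligned}F_1(I)&=\int_I\Phi_s\big(|m(\gamma(y))|\big)\,dy,\\ F_2(I)&=\int_I\Phi_s\big(M(\gamma(y))\tanh\min\{y-\alpha,\omega-y\}\big)\,dy .\end{aligned}$$

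Both are continuous in $(\alpha,\omega)$. Suppose that Eq. (9) is false. Then, for some $\delta>0$, the function

$$G(I)=F_1(I)-F_2(I)+\delta|I|$$

is negative at $I=[0,2L]$. Let $I$ be a minimizer of $G$. We show that shortening $I$ at one end lowers $G$.

Since $G(I)<0$, the set $U$ on which the integrand of $F_2(I)$ is positive is nonempty. Put

$$\ell=|I|/2,\qquad r_-=\inf U-\alpha,\qquad r_+=\omega-\sup U .$$

As $M\le1$, we have $\tanh r_\pm\ge s$, and so $r_\pm>0$. By monotonicity, the limits

$$m_+=\lim_{y\uparrow\omega}m(\gamma(y)),\qquad m_-=-\lim_{y\downarrow\alpha}m(\gamma(y))$$

exist.

For $y_-\le y_+$ in $U$, Lemma 2.2 applies with $g_\pm=\gamma(y_\pm)$ and with $y_--\alpha$ and $\omega-y_+$ in place of $r_-$ and $r_+$. By Eq. (10), the half-length in that lemma is at least our present $\ell$. Equation (10) and the monotonicity of $m$ also give

$$m_+\ge m(g_++\omega-y_+),\qquad m_-\ge-m(g_--y_-+\alpha).$$

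Letting $y_-\to\inf U$ and $y_+\to\sup U$, we find that

$$m_+\tanh r_+\ge s\tanh\ell\quad\text{or}\quad m_-\tanh r_-\ge s\tanh\ell .$$

We treat the first case, since the second is its mirror image. Put $I_\epsilon=[\alpha,\omega-\epsilon]$ with $0<\epsilon<r_+$, and $\Delta=\log^+(\tanh\ell/\tanh r_+)$. Then

$$F_1(I)-F_1(I_\epsilon)=\epsilon\,\Phi_s(m_+)+o(\epsilon)\ge\epsilon\Delta+o(\epsilon).\tag{11}$$

The integrand of $F_2$ changes only at points $y\in U$ for which $v=\omega-y<\ell+\epsilon/2$. There it decreases by at most $\log[\tanh v/\tanh(v-\epsilon)]$. Hence

$$F_2(I)-F_2(I_\epsilon)\le\int_{r_+}^{\max\{r_+,\,\ell+\epsilon/2\}}\log\frac{\tanh v}{\tanh(v-\epsilon)}\,dv=\epsilon\Delta+o(\epsilon).\tag{12}$$

Equations (11) and (12) give $G(I_\epsilon)\le G(I)-\delta\epsilon+o(\epsilon)$, which contradicts minimality. $\square$

**Proof of Theorem 2.1.** We use the layer-cake representation [11]. Independently for each $k$, generate $h_k=\beta J_k$ by choosing a point $(h_k,\lambda_k)$ uniformly under the graph of its density. Given $\lambda_k$, the variable $h_k$ is uniform on the superlevel set $S_k$ at height $\lambda_k$, and $\rho_k=\rho_{S_k}(h_k)$ is uniform on $[0,|S_k|/2]$. The $\rho_k$ are therefore independent and distributed as $\beta|J_k^*|$. Define

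$$Y_k=|\langle\sigma_{B_1}\cdots\sigma_{B_k}\rangle|\prod_{j>k}\tanh\rho_j\qquad(0\le k\le n).$$

Condition on all the $\lambda_j$ and on all interactions except $J_k$. The function $z\mapsto\Phi(z\prod_{j>k}\tanh\rho_j)$ is admissible. Lemma 2.3 with $O=\sigma_{B_1}\cdots\sigma_{B_{k-1}}$ thus yields

$$\mathbb E[\Phi(Y_k)]\ge\mathbb E[\Phi(Y_{k-1})].$$

Since $Y_n=|\langle\sigma_A\rangle|$ and $Y_0$ is distributed as $\Theta$, Eq. (4) follows. $\square$

### 2.2 Binary distributions

Theorem 2.1 does not cover the $\pm J$ model, for which we use a different argument. For a variable $J$ with distribution $P$, define

$$q_p(P)=\inf_{x\in\mathbb R}\mathbb E\big[|\tanh(\beta J+x)|^p\big].\tag{13}$$

**Theorem 2.4.** *If each $J_k$ takes two values, with arbitrary positive probabilities, then for every $p>1$,*

$$\mathbb E\big[|\langle\sigma_A\rangle|^p\big]\ge\prod_{k=1}^nq_p(P_k)>0 .\tag{14}$$

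*For the symmetric $\pm J$ distribution, with $t=\tanh\beta J$,*

$$q_p=t^p\quad\text{if }t^2\le\frac{p-1}{p+1},\qquad q_2=\frac12-\frac{1}{2\sinh^22\beta J}<t^2\quad\text{if }t^2>\frac13 .\tag{15}$$

An isolated chain with suitably shifted interactions attains Eq. (14), so this bound is also optimal. By Eq. (15), the inequality $\mathbb E[\langle\sigma_A\rangle^2]\ge\tanh^2\beta J$ holds for a symmetric $\pm J$ interaction $J_A$ in every environment if and only if $\tanh^2\beta J\le1/3$.

The proof uses the standard tensorization of operator norms by Minkowski's inequality [12,13]. It also uses Bonami's two-point inequality [12]: for a uniform sign $\varepsilon$ and $r\ge2$, one has $\|\mu+t\nu\varepsilon\|_r^2\le\mu^2+\nu^2$ for all real $\mu,\nu$ whenever $t^2\le1/(r-1)$.

**Proof.** We absorb the midpoints of the $J_k$ into the other interactions and condition on those interactions. Then $\beta J_k=K_k\varepsilon_k$, where $K_k>0$ and the sign $\varepsilon_k$ has probability $\pi_k(\varepsilon_k)$. Put $\pi(\varepsilon)=\prod_k\pi_k(\varepsilon_k)$.

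For $\xi\in\{\pm1\}^n$, let $w(\xi)\ge0$ be the Boltzmann weight of the other interactions, summed over the configurations with $\sigma_{B_k}=\xi_k$ for all $k$. Then $\langle\sigma_A\rangle=N(\varepsilon)/D(\varepsilon)$, where

$$D(\varepsilon)=\sum_\xi w(\xi)\prod_ke^{K_k\varepsilon_k\xi_k},\qquad N(\varepsilon)=\sum_\xi w(\xi)\prod_k\xi_ke^{K_k\varepsilon_k\xi_k}.$$

For one coordinate,

$$\sum_{\varepsilon=\pm1}\varepsilon\xi\,e^{K\varepsilon(\xi+\xi')}=2\sinh(2K)\,\delta_{\xi\xi'}.\tag{16}$$

With $p'=p/(p-1)$, Eq. (16) and Hölder's inequality give

$$\prod_k(2\sinh2K_k)\sum_\xi w(\xi)^2=\sum_\varepsilon\Big(\prod_k\varepsilon_k\Big)ND\le\Big(\sum_\varepsilon\pi\Big|\frac ND\Big|^p\Big)^{1/p}\Big(\sum_\varepsilon\pi^{1-p'}D^{2p'}\Big)^{1/p'}.\tag{17}$$

Define

$$C_k=\max_{a^2+b^2=1}\Big(\sum_{\varepsilon=\pm1}\pi_k(\varepsilon)^{1-p'}\big|ae^{K_k\varepsilon}+be^{-K_k\varepsilon}\big|^{2p'}\Big)^{1/p'}.\tag{18}$$

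The last factor in Eq. (17) is at most $\prod_kC_k\sum_\xi w(\xi)^2$. To see this, apply Eq. (18) to the sum over $\varepsilon_1$, move the resulting sum over $\xi_1$ outside the $\ell^{p'}$ norm by the triangle inequality, and repeat for the other coordinates. Consequently,

$$\mathbb E\big[|\langle\sigma_A\rangle|^p\big]\ge\prod_k\Big(\frac{2\sinh2K_k}{C_k}\Big)^p .\tag{19}$$

It remains to identify each factor with $q_p$, so we take $n=1$ and drop the index. Equation (19) shows that $q_p\ge(2\sinh2K/C)^p$. For the converse, choose a maximizer $a,b\ge0$ in Eq. (18), and form $N$ and $D$ with $w=(a,b)$. For any other pair $(\tilde a,\tilde b)$, with corresponding $\tilde D$, the Lagrange condition and Eq. (16) give

$$\sum_\varepsilon\pi^{1-p'}D^{2p'-1}\tilde D=C^{p'}(a\tilde a+b\tilde b)=\frac{C^{p'}}{2\sinh2K}\sum_\varepsilon\varepsilon N\tilde D .$$

Since $\tilde D$ is an arbitrary function of $\varepsilon$, we obtain

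$$\varepsilon\frac ND=\frac{2\sinh2K}{C^{p'}}\,\pi^{1-p'}D^{2p'-2}.$$

In particular, $N$ changes sign. Thus $a,b>0$, and $N/D=\tanh(K\varepsilon+x)$ with $e^{2x}=a/b$. Using $p(p'-1)=p'$, we find $\sum_\varepsilon\pi|N/D|^p=(2\sinh2K/C)^p$. This proves Eq. (14).

For the symmetric distribution, the substitution $a\pm b=\sqrt2\,\mu,\ \sqrt2\,\nu$ gives

$$q_p^{1/p}=\frac{t}{\max_{\mu^2+\nu^2=1}\|\mu+t\nu\varepsilon\|_{2p'}^2}.$$

By Bonami's inequality, the maximum is $1$ when $t^2\le1/(2p'-1)=(p-1)/(p+1)$. For $p=2$ and $y=\nu^2$,

$$\|\mu+t\nu\varepsilon\|_4^4=1+(6t^2-2)y-(6t^2-1-t^4)y^2 .$$

If $t^2>1/3$, its maximum on $[0,1]$ is $8t^4/(6t^2-1-t^4)>1$. This gives Eq. (15). $\square$

Theorem 2.4 also yields a bound for arbitrary distributions. Let $J_k'$ be an independent copy of $J_k$. Given the unordered pair $\{J_k,J_k'\}$, the variable $J_k$ is uniform on that pair. Hence, for $p>1$,

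$$\mathbb E\big[|\langle\sigma_A\rangle|^p\big]\ge\prod_k\bar q_p(P_k),\qquad \bar q_p(P_k)\equiv\mathbb E\Big[q_p\big(\tfrac12\delta_{J_k}+\tfrac12\delta_{J_k'}\big)\Big],\tag{20}$$

and $\bar q_p(P_k)>0$ unless $J_k$ is non-random.

## 3. Lower bound on local energy in a loop

We now suppose that $A$ carries an interaction and differs from every $B_k$. Equation (2) then says that $A,B_1,\dots,B_n$ form a loop. As in Ref. [7], we assume

$$P_A(-J_A)=e^{-2\beta_{\rm NL}J_A}P_A(J_A).\tag{21}$$

We take $\beta_{\rm NL}\ge0$, the negative case being its mirror image. Let $f\ge0$ be even, with $0<\mathbb E[|J_A|f(J_A)]<\infty$, and put

$$\mathcal E_A=\mathbb E\big[-J_Af(J_A)\langle\sigma_A\rangle\big].$$

The main theorem of Ref. [7] states that $\mathcal E_A\ge\mathcal E_0$, where

$$\mathcal E_0=\mathbb E\Big[-J_Af(J_A)\Big(\tanh\beta J_A+\frac{1-e^{-\beta_{\rm NL}J_A}}{\sinh2\beta J_A}\Big)\Big].\tag{22}$$

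To state our bound, we define

$$u(x)=\mathbb E\big[J_Af(J_A)\tanh(\beta J_A+x)\big]\quad(-\infty\le x\le\infty),\qquad X=\operatorname{artanh}\Theta .\tag{23}$$

The proof below shows that $u$ has a unique maximizer $x_*\in[0,\infty]$. It is zero for $\beta_{\rm NL}=0$, and it is finite exactly when $\beta_{\rm NL}<2\beta$.

**Theorem 3.1.** *If $J_1,\dots,J_n$ have densities and Eq. (21) holds, then*

$$\mathcal E_A\ \ge\ -\mathbb E[u(x_*+X)]\ \ge\ -u(x_*)\ \ge\ \mathcal E_0 .\tag{24}$$

*The second inequality is strict if $\beta_{\rm NL}<2\beta$. The third is strict if $\beta_{\rm NL}>2\beta$. It is also strict if $0<\beta_{\rm NL}<2\beta$ and $|J_A|$ is not almost surely constant on $\{J_Af(J_A)\ne0\}$. The inequalities $\mathcal E_A\ge-u(x_*)\ge\mathcal E_0$ hold without any loop.*

Since the other interactions can produce any shift $x$, the quantity $-u(x_*)$ is the best bound that uses $P_A$ alone. For $\beta_{\rm NL}\ge2\beta$, it equals $-\mathbb E[J_Af(J_A)]$ and remains optimal in the presence of a loop. For $\beta_{\rm NL}<2\beta$, the loop always improves it.

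For $\beta_{\rm NL}=0$, the first bound is exactly the value of $\mathcal E_A$ in an isolated loop with interactions $J_A,J_1^*,\dots,J_n^*$. Thus, for disorder that is symmetric and unimodal about zero, **adding interactions to an isolated loop never lowers the local energy of any of its bonds**, and the bound is optimal.

**Proof.** We abbreviate $J=J_A$, $f=f(J_A)$ and $t=\tanh\beta J$.

*Step 1: the maximizer.* Let $\theta=\tanh x$ be the value of $\langle\sigma_A\rangle$ when $J_A$ is set to zero. It is independent of $J_A$, and

$$\langle\sigma_A\rangle=\tanh(\beta J+x)=\frac{t+\theta}{1+t\theta}.$$

Therefore $\mathcal E_A=-\mathbb E[u(x)]$. As a function of $\theta$, $u$ is continuous on $[-1,1]$, and

$$\frac{du}{d\theta}=\mathbb E\Big[Jf\,\frac{1-t^2}{(1+t\theta)^2}\Big]$$

is strictly decreasing on $(-1,1)$.

By Eq. (21), this derivative is non-negative at $\theta=0$, and it vanishes there if $\beta_{\rm NL}=0$. As $\theta\uparrow1$, it converges monotonically to $\mathbb E[Jfe^{-2\beta J}]\in[-\infty,\infty)$, which has the sign of $\beta_{\rm NL}-2\beta$. This proves the stated properties of $x_*$, the second inequality in Eq. (24), and $\mathcal E_A\ge-u(x_*)$. If $x_*=\infty$, it also proves the first inequality. If $x_*<\infty$, the second inequality is strict because $X>0$ almost surely.

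*Step 2: comparison with Eq. (22).* Put $\tau=\tanh(\beta_{\rm NL}J/2)$. Given $|J|$, the mean of $\operatorname{sgn}J$ is $2|\tau|/(1+\tau^2)$, and the mean of $1-e^{-\beta_{\rm NL}J}$ is $2\tau^2/(1+\tau^2)$. Averaging over the sign of $J$ and completing the square, we obtain

$$-u(x)=\mathcal E_0+\mathbb E\Big[\frac{2Jf}{\sinh2\beta J}\,\frac{(t\theta-\tau)^2}{(1+\tau^2)(1-t^2\theta^2)}\Big],\tag{25}$$

where $J=0$ contributes nothing. The last term is the remainder discarded in Ref. [7], and it is non-negative. It vanishes only if $r(|J|)=\theta$ almost surely on $\{Jf\neq0\}$, where

$$r(j)=\frac{\tanh(\beta_{\rm NL}j/2)}{\tanh\beta j}.$$

If $\beta_{\rm NL}>2\beta$, then $r>1$. If $0<\beta_{\rm NL}<2\beta$, then $r$ is strictly increasing, because

$$(\log r)'=\frac{\beta_{\rm NL}}{\sinh\beta_{\rm NL}j}-\frac{2\beta}{\sinh2\beta j}>0.$$

This proves the claims about the third inequality.

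*Step 3: an admissible function.* From now on, $x_*$ is finite. Put

$$T=\tanh(\beta J+x_*),\quad T_0=\tanh x_*,\quad W=Jf\,(1-T^2),\quad \eta=\tanh(x-x_*).$$

The condition $u'(x_*)=0$ reads $\mathbb E[W]=0$. For fixed $\eta$, it gives

$$\Psi(\eta)\equiv u(x_*)-u(x)=-\mathbb E\Big[\frac{W\eta}{1+T\eta}\Big]=\mathbb E\Big[W(T-T_0)\frac{\eta^2}{(1+T_0\eta)(1+T\eta)}\Big].\tag{26}$$

Here $W(T-T_0)\ge0$, because both factors have the sign of $J$.

For $0\le\eta\le1$, let $a=(1+T_0\eta)^{-1}$, $b=(1+T\eta)^{-1}$ and $\phi=ab\eta^2$. Then

$$\eta\partial_\eta\phi=(a+b)\phi,\qquad(\eta\partial_\eta)^2\phi=\big[(a+b)^2-(a+b)+a^2+b^2\big]\phi .$$

Both expressions are non-negative, since $a,b\ge1/2$. Hence $\Psi$ is admissible on $[0,1]$.

*Step 4: $\Psi(-\eta)\ge\Psi(\eta)$ for $0\le\eta<1$.* We regard $T$ and $W$ as functions of $J$. By Eq. (26),

$$\Psi(-\eta)-\Psi(\eta)=2\eta\,\mathbb E[W(J)R(J)],\qquad R(J)=\frac1{1-T(J)^2\eta^2}.$$

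Since $x_*\ge0$, the function $R(j)$ is non-decreasing for $j>0$, and $R(-j)\le R(j)$. As $W(-j)\le0$, Eq. (21) gives

$$\mathbb E[WR]\ge\int_{j>0}P_A(dj)\,Q(j)R(j),\qquad Q(j)=W(j)+e^{-2\beta_{\rm NL}j}W(-j).$$

Where $f(j)>0$, the condition $Q(j)\ge0$ is equivalent to

$$e^{\beta_{\rm NL}j}\ge\frac{\cosh(x_*+\beta j)}{\cosh(x_*-\beta j)},$$

that is, to $r(j)\ge T_0$. The function $r$ is non-decreasing, so there is a $j_0\in[0,\infty]$ with $Q\le0$ below $j_0$ and $Q\ge0$ above it. Moreover, $\int_{j>0}P_A(dj)\,Q(j)=\mathbb E[W]=0$. Therefore

$$\int_{j>0}P_A(dj)\,Q(j)R(j)=\int_{j>0}P_A(dj)\,Q(j)\,[R(j)-R(j_0)]\ge0 .$$

*Step 5: conclusion.* The random variable $\eta$ is the correlation function $\langle\sigma_A\rangle$ of the model in which $J_A$ is replaced by the constant $-x_*/\beta$. Theorem 2.1 applies to that model. Together with Steps 3 and 4, it gives

$$\mathcal E_A+u(x_*)=\mathbb E[\Psi(\eta)]\ge\mathbb E[\Psi(|\eta|)]\ge\mathbb E[\Psi(\Theta)]=u(x_*)-\mathbb E[u(x_*+X)].$$

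This is the first inequality in Eq. (24). $\square$

The same calculation gives bounds for loops whose interactions have no density.

**Corollary 3.2.** *Assume Eq. (21), and use the notation of the preceding proof. If $\beta_{\rm NL}<2\beta$, then for arbitrary $P_1,\dots,P_n$,*

$$\mathcal E_A\ge-u(x_*)+\frac14\,\mathbb E[W(T-T_0)]\prod_k\bar q_2(P_k).\tag{27}$$

*The last term is positive whenever all the $J_k$ are random. If $\beta_{\rm NL}=0$ and each $J_k$ takes two values, then*

$$\mathcal E_A\ge-\mathbb E[Jft]+\sum_{l=1}^\infty\mathbb E\big[Jf\,t^{2l-1}(1-t^2)\big]\prod_kq_{2l}(P_k).\tag{28}$$

**Proof.** The denominator in the last expression of Eq. (26) is at most $4$, so Eq. (20) applied to $\eta$ gives Eq. (27). For $\beta_{\rm NL}=0$, Eq. (25) expands as

$$-u(x)=-\mathbb E[Jft]+\sum_{l\ge1}\mathbb E\big[Jf\,t^{2l-1}(1-t^2)\big]\,\theta^{2l},$$

with non-negative coefficients in the sum. Applying Theorem 2.4 to each $\mathbb E[\theta^{2l}]$ gives Eq. (28). $\square$

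## 4. Application to spin-glass models

Throughout this section, $z$ denotes a standard Gaussian variable, independent of all other variables.

### 4.1 Gaussian model

**Corollary 4.1.** *Suppose that sites $i$ and $j$ are joined by a path of $n$ Gaussian bonds with variance $\Lambda^2$ and arbitrary means. Then, for every $p>0$,*

$$\mathbb E\big[|\langle\sigma_i\sigma_j\rangle|^p\big]\ge\big(\mathbb E[|\tanh\beta\Lambda z|^p]\big)^n .\tag{29}$$

This is a special case of Eq. (5). It is uniform in the volume, the boundary conditions and the external fields. For $n=1$ and $p=4$, it removes the restriction $8\beta^2\Lambda^2\ge3$ from the fourth-moment bound of Ref. [7].

Integration by parts gives $\mathbb E[\tanh^2\beta\Lambda z]\ge1-\sqrt{2/\pi}/(\beta\Lambda)$. Hence, for any product of $n$ such interactions, the right-hand side of Eq. (5) at $p=2$ is at least $1-n\sqrt{2/\pi}/(\beta\Lambda)$. This implies the two theorems of Ref. [10], which concern $n=2$, and our bound stays positive at every temperature.

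Next, consider the Edwards–Anderson model with centered Gaussian bonds on a hypercubic lattice of dimension at least two. For a bond $A$ in a plaquette, Theorem 3.1 reads

$$\mathbb E[-J_A\langle\sigma_A\rangle]\ge-\mathbb E\Big[J_A\frac{t_A+t_1t_2t_3}{1+t_At_1t_2t_3}\Big]>-\mathbb E[J_At_A],\tag{30}$$

where $t_A=\tanh\beta J_A$ and $t_k=\tanh\beta J_k$. The last expression is the bound of Refs. [6,7].

As $\beta\to\infty$, the middle expression tends to

$$-\mathbb E[|J_A|]+\tfrac14\,\mathbb E\big[\min\{|J_A|,|J_1|,|J_2|,|J_3|\}\big].$$

This is the familiar ground-state estimate obtained by counting frustrated plaquettes; see, e.g., Ref. [14] for $\pm J$ bonds. Equation (30) extends that estimate to every temperature and to each individual bond.

### 4.2 The $\pm J$ model

Let the bonds be symmetric $\pm J$ variables, and put $t=\tanh\beta J$.

**Corollary 4.2.** *If $t^2\le1/3$, then sites joined by a path of $n$ bonds satisfy $\mathbb E[\langle\sigma_i\sigma_j\rangle^2]\ge t^{2n}$, and each bond $A$ of a loop of length $n+1$ satisfies*

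$$\mathbb E[-J_A\langle\sigma_A\rangle]\ge-Jt\,\frac{1-t^{2n}}{1-t^{2n+2}} .\tag{31}$$

**Proof.** Equation (15) gives $q_{2l}=t^{2l}$ for all $l\ge1$. We insert this into Eqs. (14) and (28) and sum the geometric series. $\square$

The right-hand side of Eq. (31) is the local energy of the isolated loop. In this temperature range, Eq. (31) extends the triangle inequality of Ref. [6] to all lengths and to each bond separately.

Some restriction on the temperature is necessary for such a bond-by-bond statement. In a triangle, shift $J_1$ by $J$, so that it takes the values $0$ and $2J$. As $\beta\to\infty$, the variable $J_A\langle\sigma_A\rangle$ tends to $0$ if $J_1=2J$ and the triangle is frustrated, and to $J$ otherwise. The local energy therefore tends to $-3J/4$, whereas the right-hand side of Eq. (31) tends to $-2J/3$.

The inequality of Ref. [6] concerns the sum over the three bonds and holds at all temperatures, so for $t^2>1/3$ it is not contained in our results. In that range, Eq. (28) still improves the single-interaction bound for loops of every length.

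### 4.3 Spin-glass order parameter in a random field

Finally, let independent, identically distributed fields $h_i$ act on all sites, and put $q_{\rm EA}=|V|^{-1}\sum_i\mathbb E[\langle\sigma_i\rangle^2]$.

**Corollary 4.3.** *If the fields have a density, and $h^*$ has the rearranged density, then for every $A\subset V$,*

$$\mathbb E[\langle\sigma_A\rangle^2]\ge\big(\mathbb E[\tanh^2\beta h^*]\big)^{|A|}.\tag{32}$$

*Suppose, in addition, that the fields are Gaussian with variance $\Lambda^2$ and that every site belongs to a bond with a given density, whose rearranged variable is $J^*$. Then*

$$q_{\rm EA}\ge\mathbb E[\tanh^2(\beta\Lambda z+X)]>\mathbb E[\tanh^2\beta\Lambda z],\qquad \tanh X=\tanh(\beta|J^*|)\tanh(\beta|h^*|).\tag{33}$$

**Proof.** Equation (32) is Eq. (5) with single sites as the $B_k$. For Eq. (33), we absorb the mean of $h_i$ into the other interactions and apply Theorem 3.1 to the loop $A=\{i\}$, $B_1=\{i,j\}$, $B_2=\{j\}$. This gives

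$$\mathbb E[(h_i-\mathbb Eh_i)\langle\sigma_i\rangle]\le\mathbb E[\Lambda z\tanh(\beta\Lambda z+X)]<\mathbb E[\Lambda z\tanh\beta\Lambda z].$$

Gaussian integration by parts in each term, followed by the average over $i$, yields Eq. (33). $\square$

The last expression in Eq. (33) is the bound of Ref. [7]. As was the case there, a positive $q_{\rm EA}$ in a field does not imply a spin-glass phase.

## 5. Conclusions

We have shown that an isolated chain bounds the moments of correlation functions from below, and that an isolated loop bounds the local energy, whatever the remaining interactions are. Both comparisons are optimal for centered symmetric unimodal disorder. For asymmetric disorder, Theorem 3.1 gives the best single-interaction bound and improves it further whenever the interaction lies in a loop and $\beta_{\rm NL}<2\beta$.

The correlation inequality of Ref. [7] extends to every symmetric unimodal density. For the symmetric $\pm J$ distribution, it holds exactly when $\tanh^2\beta J\le1/3$, and Eq. (15) gives its optimal replacement at lower temperatures.

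Two questions remain open. We do not know whether Eq. (14) holds for arbitrary distributions; we have proved it for binary distributions and, through Theorem 2.1, for symmetric unimodal ones. We also do not know the optimal loop bound for $0<\beta_{\rm NL}<2\beta$.
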